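\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Delaunay ends and moduli for the Cahn--Hilliard equation]{Delaunay ends and the moduli space of entire solutions to the Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider entire solutions of $\Delta u+u-u^3=\delta$ in $\R^3$ whose nodal set has finite topology, has bounded curvature and is chord-arc. For small $\delta$ we show that they obey the global theory of embedded constant mean curvature surfaces. Every end converges exponentially to a rotationally symmetric periodic solution, there are no solutions with one end, and those with two ends are themselves symmetric and periodic. Near a nondegenerate surface with $k$ ends, the set of all solutions of the same topological type is a manifold of dimension $3k$, and each of them has exactly $3k$ Jacobi fields of temperate growth. The solutions of genus zero with three ends are classified by embedded triunduloids, and hence by triples of points on the sphere.
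\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement of the main results}

The phase field model of van der Waals, Cahn and Hilliard describes the equilibria of a two component mixture as critical points of
\[
\int \Big(\frac{\epsilon^2}{2}|\nabla u|^2+\frac14(1-u^2)^2\Big)\,dx
\]
among functions with prescribed mean. As $\epsilon\to0$, the interfaces of minimizers converge to surfaces of constant mean curvature (CMC) \cite{Mo,St}. General critical points were treated by Hutchinson and Tonegawa \cite{HT}. Conversely, Pacard and Ritor\'e \cite{PR} obtained critical points near nondegenerate compact CMC hypersurfaces.

Our subject is the corresponding problem in the whole space,
\begin{equation}\label{CH0}
\Delta u+u-u^3=\delta\quad\text{in }\R^3,
\end{equation}
with $\delta>0$ small. Write $\delta=\frac23a^3\ve(1-\ve^2/9)$, where $a=(1+\ve^2/3)^{-1/2}$. The substitution $u(\sqrt2\,x/(a\ve))=-a(v(x)+\ve/3)$ turns \eqref{CH0} into
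\begin{equation}\label{CH}
N(v):=\ve^2\Delta v+f(v)=0,\qquad f(v)=2(1-v^2)(v+\ve).
\end{equation}
Solutions are always assumed bounded, so that $|v|\le1$. The nodal set of $u$ becomes the \emph{interface} $\Sigma(v)=\{v=-\ve/3\}$, which bounds $\Omega(v)=\{v>-\ve/3\}$. The linearized operator is $\mathcal L_v=\ve^2\Delta+f'(v)$. With this normalization, CMC will mean that the principal curvatures add up to $2$. A CMC surface is \emph{nondegenerate} if it has no nonzero Jacobi field in $L^2$.

The following results are due to Hern\'andez and Kowalczyk \cite{HK1,HK2} and to Kowalczyk and Rizzi \cite{KR}.

\begin{theorem}\label{known}
\begin{itemize}
\item[(i)] Each noncylindrical Delaunay unduloid is the limit interface, as $\ve\to0$, of rotationally symmetric periodic solutions. These are nondegenerate and have exactly six Jacobi fields of temperate growth.
\item[(ii)] A nondegenerate CMC surface with Delaunay ends pointing in distinct directions is a limit interface, provided that the variation of the Delaunay parameter of each end extends to a global Jacobi field.
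\end{itemize}
\end{theorem}

This theorem produces particular solutions. We want to describe all of them, and for this some hypothesis is needed. For instance, \eqref{CH} has a one dimensional solution whose interface consists of two planes at distance of order $\ve|\log\ve|$. We say that a smooth, connected, properly embedded surface $\Sigma$ is \emph{$\Lambda$-regular} if its second fundamental form and its intrinsic distance satisfy
\begin{equation}\label{regular}
|A_\Sigma|\le\Lambda,\qquad d_\Sigma(x,y)\le\Lambda|x-y|\quad\text{for all }x,y\in\Sigma.
\end{equation}
A solution is $\Lambda$-regular if $-\ve/3$ is a regular value and $\Sigma(v)$ is $\Lambda$-regular. It has \emph{type} $(g,k)$ if $\Sigma(v)$ has genus $g$ and $k$ ends. A \emph{Delaunay solution} is a solution which is invariant under the rotations about an axis and under a translation along it, and whose interface is an annulus.

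\begin{theorem}\label{structure}
For every $\Lambda$ there is $\ve_0>0$ such that, for $\ve<\ve_0$, every $\Lambda$-regular solution $v$ whose interface has finite topology has the following properties.
\begin{itemize}
\item[(i)] If $\Sigma(v)$ is compact, then $v$ is radially symmetric. Otherwise $\Sigma(v)$ has $k\ge2$ ends.
\item[(ii)] The $i$-th end lies at finite distance from a half-line $p_i+\R_+e_i$, and the unit vectors $e_i$ are distinct. There are a Delaunay solution $w_i$, whose axis contains this half-line, and $C,\gamma>0$ such that
\[
|v-w_i|\le Ce^{-\gamma|x|}\quad\text{in an open cone around the half-line.}
\]
\item[(iii)] There are weights $m_i>0$, determined by the $w_i$, such that $\sum m_ie_i=0$ and $\sum m_i\,p_i\times e_i=0$.
\item[(iv)] If $k=2$, then $v$ is a Delaunay solution.
\end{itemize}
\end{theorem}

Let $\mathcal M$ be the set of noncompact, connected, properly embedded CMC surfaces of finite topology whose ends point in distinct directions. Each of them is $\Lambda$-regular for some $\Lambda$. Two surfaces are \emph{$\kappa$-close} if, inside $B_{1/\kappa}$, each lies in the $\kappa$-neighbourhood of the other. Sets of solutions carry the topology of locally uniform convergence.

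\begin{theorem}\label{moduli}
Let $S_0\in\mathcal M$ be nondegenerate, of type $(g,k)$. There is $\Lambda_0$ with the following property. Given $\Lambda\ge\Lambda_0$ and a small $\mu>0$, there are $\kappa,\ve_0>0$, a neighbourhood $U\cong\R^{3k}$ of $S_0$ in $\mathcal M$, and for each $\ve<\ve_0$ a homeomorphism $S\mapsto v_{\ve,S}$ from $U$ onto a set of $\Lambda_0$-regular solutions of type $(g,k)$, such that:
\begin{itemize}
\item[(i)] If $\ve_n\to0$ and $S_n\to S$ in $U$, then $\Sigma(v_{\ve_n,S_n})\to S$.
\item[(ii)] Every $\Lambda$-regular solution of type $(g,k)$ whose interface is $\kappa$-close to $S_0$ is one of the $v_{\ve,S}$.
\item[(iii)] For $v=v_{\ve,S}$, the solutions of $\mathcal L_v\phi=0$ with $\phi=O(e^{\mu|x|})$ form a space of dimension exactly $3k$. None of them except $0$ is $O(e^{-\mu|x|})$.
\end{itemize}
\end{theorem}

For three ends the description becomes global. A \emph{triunduloid} is a CMC surface of type $(0,3)$. Let $\mathcal T$ be the space of embedded triunduloids modulo rigid motions. Ends are labelled, and congruences preserve the labels. By the theorem of Gro{\ss}e-Brauckmann, Kusner and Solomon's coauthor Sullivan \cite{GKS}, $\mathcal T$ is identified with an open subset of the space of triples of distinct points of $S^2$ modulo rotations. The distances in a triple are the lengths of the three asymptotic necks.

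\begin{theorem}\label{three}
Given $\Lambda$ and a compact set $K\subset\mathcal T$, there are an open set $\mathcal U\supset K$ in $\mathcal T$ and $\ve_0>0$ such that for $\ve<\ve_0$ there is a continuous family $v_{\ve,t}$, $t\in\mathcal U$, of pairwise noncongruent solutions of type $(0,3)$ with the following properties. Each $v_{\ve,t}$ has a plane of symmetry, and its interface converges to $t$ as $\ve\to0$. Every $\Lambda$-regular solution of type $(0,3)$ is congruent to exactly one $v_{\ve,t}$.
\end{theorem}

These are the counterparts of the main theorems on embedded CMC surfaces. Meeks \cite{Me} showed that such a surface cannot have one end. Korevaar, Kusner and Solomon \cite{KKS} showed that its ends are asymptotically Delaunay. Kusner, Mazzeo and Pollack \cite{KMP} described the moduli space, and \cite{GKS} classifies the surfaces of genus zero with three ends. The analogy with this theory is the motivation given in \cite{HK2}.

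For \eqref{CH0}, Rizzi \cite{Ri} proved the symmetry of solutions whose nodal set is bounded, or is periodic and contained in a cylinder, and he raised the question of uniqueness in the periodic case. Theorem \ref{structure} assumes no periodicity and does not confine the ends to cylinders. Theorem \ref{moduli} removes the condition on the ends in Theorem \ref{known}(ii), allows cylindrical ends, and adds uniqueness and the count of Jacobi fields. By \cite{GKKRS} it applies to every surface in $\mathcal M$ of genus zero with coplanar ends. Related results for the Allen--Cahn equation are the planar moduli theory \cite{dPKP,KLP} and uniqueness near a compact nondegenerate minimal hypersurface \cite{GMN}. We stress that $\ve_0$ depends on $\Lambda$. Nothing is claimed about necks or gaps whose size tends to zero with $\ve$.

The main point of the proof is Lemma \ref{lin}: the normalized difference of two solutions converges to a Jacobi field, whether their interfaces are much closer than $\ve$ or much farther apart. To prove it we combine the phase function, which goes back to \cite{ESS}, with the classical hodograph transform. Section \ref{sec3} derives from this lemma a single weighted estimate, by a blow-up argument of the kind used in gluing theory \cite{MP}. The estimate yields uniqueness, symmetry and exponential convergence. Existence comes from a Newton iteration in which the ends are continued periodically at each step, so we do not use Theorem \ref{known}. Theorems \ref{structure} and \ref{three} are proved in Section \ref{sec4}.

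We work with sequences $\ve=\ve_n\to0$, usually omit the index, and pass to subsequences without comment. Constants $C,c>0$ do not depend on $n$. A statement which holds for large $n$ along every sequence drawn from a family holds uniformly on that family, since otherwise we could select a sequence of counterexamples.

\section{Preliminaries}

\subsection{Surfaces with Delaunay ends}

We write $\mathcal J_S=\Delta_S+|A_S|^2$, and count the cylinder of radius $1/2$ among the Delaunay surfaces. We use the following known facts.

\begin{itemize}
\item[(F1)] A noncompact, properly embedded CMC surface of finite topology has at least two ends, each exponentially asymptotic to a Delaunay surface. If it has two ends, it is a Delaunay surface. If it has three, their axes meet at a point, are not parallel, and span a plane of symmetry \cite{Me,KKS}.

\item[(F2)] There is $R_0$ such that every compact embedded CMC disc has radius less than $R_0$. Here the radius is the largest intrinsic distance to the boundary \cite{MT}.

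\item[(F3)] On a Delaunay surface $D$ about the $x_3$-axis, the Jacobi fields with angular Fourier modes $0,\pm1$ form a space $\mathcal V(D)$ of dimension six. Those with modes $\pm1$ come from rigid motions. All have the form $\psi_1+x_3\psi_2$ with $\psi_j$ periodic, so none but $0$ decays along an end. On the cylinder, mode $0$ is spanned by $\cos2x_3$ and $\sin2x_3$. Every Jacobi field which is $O(e^{\mu|x|})$ belongs to $\mathcal V(D)$ if $\mu$ is small, uniformly for necks bounded below \cite{KKS,KMP}.

\item[(F4)] Let $S\in\mathcal M$ be nondegenerate with $k$ ends, and let $\mu>0$ be small. The Jacobi fields which are $O(e^{\mu|x|})$ grow at most linearly and form a space $\mathcal V(S)$ of dimension $3k$. The nearby surfaces of the same type are nondegenerate and form an analytic manifold with tangent space $\mathcal V(S)$. Their ends converge uniformly to asymptotes which depend analytically on the surface \cite{KMP,GKKRS}.

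\item[(F5)] Triunduloids are nondegenerate \cite{GKKRS}. The $\Lambda$-regular ones form a compact subset of $\mathcal T$, by \cite{GKS}, because their necks are bounded below.
\end{itemize}

By \eqref{regular}, a $\Lambda$-regular surface has a tubular neighbourhood of width $r_0=r_0(\Lambda)$ in which the signed distance has bounded Hessian. A sequence of such surfaces therefore subconverges in $C^1_{loc}$, with multiplicity one, to the empty set or to a connected $C^{1,1}$ surface satisfying \eqref{regular}. Convergence of surfaces is understood in this sense.

\subsection{The phase function}

Where $|v|<1$ we write $v=\tanh(\omega/\ve)$. Then $N(v)=\ve(1-v^2)\mathcal N(\omega)$, where
\begin{equation}\label{phase}
\mathcal N(\omega)=\Delta\omega+2-\frac2\ve\tanh\Big(\frac\omega\ve\Big)\big(|\nabla\omega|^2-1\big).
\end{equation}
Let $d$ be the signed distance to $\Sigma(v)$, positive in $\Omega(v)$. A sequence of smooth functions $v=v_n$ is \emph{layered} if the interfaces are $\Lambda$-regular for a fixed $\Lambda$ and, uniformly,
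\begin{equation}\label{layer}
\begin{aligned}
&|\omega-d|\le C\ve,\quad|\nabla\omega-\nabla d|\to0&&\text{where }|d|\le7\ve|\log\ve|,\\
&|v-\operatorname{sgn}d|\le C\ve^{14}&&\text{elsewhere}.
\end{aligned}
\end{equation}
We will often use the maximum principle together with the inequality
\begin{equation}\label{stable}
f'(v)\le-2\quad\text{for }|v|\ge0.9.
\end{equation}

\begin{lemma}\label{profile}
A sequence of $\Lambda$-regular solutions is layered, and
\begin{equation}\label{decay}
1-|v|+\ve|\nabla v|\le Ce^{-|d|/\ve}.
\end{equation}
\end{lemma}

\begin{proof}
For $y_n\in\Sigma(v_n)$, the functions $v(y_n+\ve x)$ converge to a solution $V$ of $\Delta V+2V(1-V^2)=0$. It is nonnegative on one side of a plane $x\cdot\nu=0$ and nonpositive on the other. Suppose $V\equiv0$. Then $v+\ve$ is a positive solution of $\ve^2\Delta\phi+2(1-v^2)\phi=0$ in a ball of radius $10\ve$ inside $\Omega(v)$, where $2(1-v^2)\ge1$. This is impossible, since the first Dirichlet eigenvalue of $-\ve^2\Delta$ there is less than $1$. Hence $V=\tanh(x\cdot\nu)$, by uniqueness in the half-space \cite{BCN} and analyticity. This proves \eqref{layer} where $|d|/\ve$ is bounded.

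At points with $|d|/\ve\to\infty$ the rescaled limit is an entire solution of one sign, so it equals $0$ or $\pm1$. Thus there is $M\ge4$ such that $|v|\neq0.9$ where $|d|\ge M\ve$. Each point of this set is joined within it to $\{|d|=M\ve\}$, so $|v|>0.9$ there. Comparison on balls now gives \eqref{decay}.

Put $\omega_\pm=(1\pm C\ve)d\pm\ve$. For $C$ large, \eqref{phase} gives $\pm\mathcal N(\omega_\pm)<0$ in $\{M\ve<d<r_0\}$. By \eqref{stable} and \eqref{decay},
\[
\tanh(\omega_-/\ve)-Ce^{-r_0/\ve}\le v\le\tanh(\omega_+/\ve)+Ce^{-r_0/\ve}
\]
in that set. So $1-v$ is comparable to $e^{-2d/\ve}$ for $0\le d\le r_0/4$. The side $d<0$ is treated in the same way.

It remains to estimate $\nabla\omega$ at points $x_n$ of the layer with $d(x_n)/\ve\to\infty$. Let $\nabla d(x_n)\to\nu$. The functions $(1-v(x_n+\ve x))e^{2d(x_n)/\ve}$ converge to a positive solution $W$ of $\Delta W=4W$. The function $We^{2x\cdot\nu}$ is bounded and is annihilated by $\Delta-4\partial_\nu$, whose symbol vanishes only at the origin. So it is constant, and this says that $\nabla\omega(x_n)\to\nu$.
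\end{proof}

\subsection{Level set coordinates}

Let $v$ be layered, with $\Sigma(v)\to S$. Near a point of $S$ we choose coordinates in which $S$ is the graph of a function $h_0(x')$ of small slope over a disc, with the inner phase above it. Put $T=6\ve|\log\ve|$. For $|t|\le T$ the set $\{\omega=t\}$ is a graph $x_3=h(x',t)$. By \eqref{layer}, uniformly,
\[
h\to h_0,\qquad\nabla h\to P:=\big(\nabla h_0,\sqrt{1+|\nabla h_0|^2}\big).
\]
Define
\[
\Phi(v)=\frac34\int_{-1}^v(1-s^2)\,ds,\qquad
\rho(t)=\frac3{4\ve}\sech^4\frac t\ve,\qquad
G(p)=\frac{1+|p|^2}{2p_3}\quad(p\in\R^3,\ p_3>0).
\]
Then $\rho=\frac{d}{dt}\Phi(\tanh(t/\ve))$ is a probability density. The Hessian of $G$ is positive definite. Also $\min_{p_3}G=\sqrt{1+|p'|^2}$, and the minimum is attained at $p_3=\sqrt{1+|p'|^2}$.

We have $DG(\nabla h)=\big(-\nabla'\omega,\frac12(1-|\nabla\omega|^2)\big)$. By the chain rule, the divergence of this field in the variables $(x',t)$ is $-\Delta\omega$. Hence
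\begin{equation}\label{hodo}
\dv\big(\rho\,DG(\nabla h)\big)=\rho\,\big(2-\mathcal N(\omega)\big).
\end{equation}
We fix a cutoff $\xi(t)$ which equals $1$ for $|t|\le T-\ve$, vanishes for $|t|\ge T$, and satisfies $\int\rho\,\xi'^2\,dt\le C\ve^{22}$.

Suppose $N(v)=O(\ve^{14})$. Then $\mathcal N(\omega)=O(\ve)$ for $|t|\le T$. Testing \eqref{hodo} with $\zeta(x')\xi(t)$ gives $\dv(\nabla h_0/\sqrt{1+|\nabla h_0|^2})=2$. So $S$ is a smooth CMC surface, whose mean curvature vector points into the inner phase.

It follows that $\Lambda$-regular solutions satisfy $d\le2$ for large $n$. Otherwise we could slide a ball of radius $2$ inside $\Omega(v)$ until it touched $\Sigma(v)$. In the limit such a ball would touch a CMC surface from inside, which is impossible.

\subsection{The linearization near the interface}

We measure distances by
\[
[v,\tilde v]_x=\int_{B_1(x)}|\Phi(v)-\Phi(\tilde v)|+\ve^4\sup_{B_1(x)}|v-\tilde v|.
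\]

\begin{lemma}\label{lin}
Let $v,\tilde v$ be layered, with $\Sigma(v)\to S$ (possibly empty) and with $N(v),N(\tilde v)=O(\ve^{14})$ in $C^1_{loc}$. Let $0<\lambda_n\to0$. Assume that, locally uniformly,
\[
[v,\tilde v]_x=O(\lambda),\qquad N(v)-N(\tilde v)=\lambda\ve(1-v^2)\Theta_n+O(\lambda\ve^{14}),\qquad\Theta_n\to\Theta,
\]
with $\Theta$ continuous. Then there is a solution of $\mathcal J_S\psi=\Theta$ such that, along a subsequence,
\[
\lambda^{-1}\big(\Phi(v)-\Phi(\tilde v)\big)\,dx\rightharpoonup\psi\,d\mathcal H^2|_S
\]
as measures. If $\psi=0$, then $[v,\tilde v]_x=o(\lambda)$ locally uniformly.
\end{lemma}

\begin{proof}
All estimates below are local. Since $\lambda\to0$, we also have $\Sigma(\tilde v)\to S$.

\emph{Step 1: crude bounds.} The difference $w=v-\tilde v$ solves $\ve^2\Delta w+Vw=N(v)-N(\tilde v)$ with $V$ bounded. Let $Z$ be the set where the interval between $v$ and $\tilde v$ meets $[-0.9,0.9]$. Within distance $c\ve$ of $Z$ we have $|w|\le C|\Phi(v)-\Phi(\tilde v)|$. So elliptic estimates at scale $\ve$ give $|w|\le C\ve^{-3}\lambda$ on $Z$. Off $Z$ we have $V\le-2$, and boundary values at a fixed distance have an exponentially small effect. Therefore
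\begin{equation}\label{crude}
|w|\le C\ve^{-3}\lambda.
\end{equation}
In particular the second term in $[v,\tilde v]_x$ is $o(\lambda)$. Truncating $v$ and $\tilde v$ at $\pm\tanh(T/\ve)$ changes $\Phi(v)-\Phi(\tilde v)$ by $O(\ve^{12}|w|)=o(\lambda)$. So it suffices to work in level set coordinates.

Put $q=\tilde h-h$. Integrating the truncated difference along vertical lines gives $\int_{-T}^T\rho\,q\,dt$, and integrating its absolute value gives $\int_{-T}^T\rho|q|\,dt$. We claim that
\begin{equation}\label{crudeq}
\iint\rho|q|\le C\lambda,\qquad|q|\le C\ve^{-10}\lambda.
\end{equation}
The first bound is now clear, and so is the second if $\lambda\ge\ve^{10}$. If $\lambda<\ve^{10}$, then \eqref{crude} shows that $Z\subset\{|d|\le C\ve\}$. Comparison then improves \eqref{crude} to
\[
|w|\le C\ve^{-3}\lambda\,(e^{-|d|/\ve}+\ve^7).
\]
Where $|\omega|\le T+\ve$ this gives $|w|/(1-v^2)\le C\ve^{-9}\lambda\le C\ve$. Hence $|\omega-\tilde\omega|\le C\ve^{-8}\lambda$, and \eqref{crudeq} follows.

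\emph{Step 2: the energy estimate.} Subtracting the two equations \eqref{hodo} gives
\begin{equation}\label{eqq}
\dv(\rho A_n\nabla q)=\rho\big(\lambda\Theta_n+O(\ve\lambda)+O(\ve|q|)\big),
\end{equation}
where $A_n\to A:=D^2G(P)$ uniformly. Here we used $\sech^2(t/\ve)\ge\ve^{12}$ and the $C^1$ bound for $N(\tilde v)$.

Let $\hat q=\xi q$ and $\bar q(x')=\int\rho\,\hat q\,dt$. Let $I(s)$ be the integral of $\rho|\nabla\hat q|^2$ over $\{|x'|<s\}$. We test \eqref{eqq} with $\zeta(x')^2\xi^2q$. By \eqref{crudeq}, the terms containing $\xi'^2$ are $O(\ve^2\lambda^2)$. Thus, for $s<s'$,
\[
I(s)\le C(s'-s)^{-2}\iint_{|x'|<s'}\rho\,\hat q^2+C\lambda^2.
\]
The weight $\rho$ satisfies the Poincar\'e inequality
\begin{equation}\label{poinc}
\int\rho\,|\hat q-\bar q|^2dt\le C\ve^2\int\rho\,|\partial_t\hat q|^2dt.
\end{equation}
On a disc we have Nash's inequality $\|\bar q\|_2^2\le\eta^2\|\nabla\bar q\|_2^2+C\eta^{-2}\|\bar q\|_1^2$ for small $\eta$. Taking $\eta=c(s'-s)$, we obtain
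\[
I(s)\le\tfrac12I(s')+C(s'-s)^{-4}\lambda^2\qquad\text{if }s'-s\ge\ve^{1/2}.
\]
By \eqref{crudeq} we also have $I\le C\ve^{-20}\lambda^2$. We iterate about $|\log\ve|^2$ times, with gap $cj^{-2}$ at the $j$-th step. This gives $I\le C\lambda^2$ on a smaller disc.

\emph{Step 3: the limit.} Now $\bar q/\lambda\to q_0$ weakly in $H^1$ and strongly in $L^2$, and $\lambda^{-1}\int\rho\,\partial_t\hat q\,dt\rightharpoonup q_1$ in $L^2$. We test \eqref{eqq} with $\zeta(x')\xi^2$ and with $t\zeta(x')\xi^2$. In the limit, the vector $Y=A(\nabla q_0,q_1)$ satisfies $\dv'Y'=\Theta$ and $Y_3=0$.

Eliminating $q_1$ replaces $A$ by its Schur complement, which is the Hessian of $\min_{p_3}G=\sqrt{1+|p'|^2}$. So $q_0$ solves the linearized mean curvature equation for graphs, with right hand side $\Theta$. Equivalently, $\psi=q_0/\sqrt{1+|\nabla h_0|^2}$ solves $\mathcal J_S\psi=\Theta$. Finally, \eqref{poinc} and \eqref{crudeq} give $\iint\rho\,|q-\lambda q_0|=o(\lambda)$. Both conclusions follow from this.
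\end{proof}

The lemma also applies to the linearized equation. Given $\phi$, take $\tilde v=v-s_n\phi$, with $\phi$ cut off outside a very large ball and $s_n$ so small that the quadratic terms are negligible. The role of the distance is then played by
\[
[\phi]_x=\int_{B_1(x)}|\Phi'(v)\phi|+\ve^4\sup_{B_1(x)}|\phi|.
\]

\section{Proof of Theorem \ref{moduli}}\label{sec3}

\subsection{A functional analytic setting}

Let $S\in\mathcal M$ be nondegenerate with $k$ ends. We choose $\chi\in C_c^\infty(\R^3;\R^{3k})$ such that $\psi\mapsto\int_S\chi\psi$ is an isomorphism from $\mathcal V(S)$ onto $\R^{3k}$. We put
\[
\ba(v)=\int\chi\,\Phi(v),\qquad\ba'\phi=\int\chi\,\Phi'(v)\phi,\qquad\ba(S')=\int_{\Omega'}\chi,
\]
where $\Omega'$ is the region enclosed by the surface $S'$. By (F4), $\ba$ is a chart of $\mathcal M$ near $S$. In everything below, $\chi$ may depend on $n$, provided that it converges within a fixed finite dimensional space.

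Let $R=R_n\to\infty$, where $R_n=\infty$ is allowed. A layered sequence \emph{converges tamely to $S$ in $B_R$} if the following two conditions hold.
\begin{itemize}
\item $\Sigma(v_n)\to S$.
\item If $y_n\in\Sigma(v_n)\cap B_R$, $|y_n|\to\infty$ and $y_n/|y_n|\to e$, then every limit of $\Sigma(v_n)-y_n$ is a Delaunay surface with axis parallel to $e$.
\end{itemize}
When $R$ is not mentioned, it is $\infty$. The number $\mu>0$ is always so small that (F3) and (F4) apply to $S$ and to all these limits.

\subsection{Mapping properties in weighted spaces}

\begin{proposition}\label{stab}
Let $v$ and $\tilde v$ converge tamely to $S$ in $B_R$, with $N(v),N(\tilde v)=O(\ve^{14})$ in $C^1(B_R)$. Then, for large $n$,
\[
\sup_{|x|\le R}e^{-\mu|x|}[v,\tilde v]_x\le C\Big(|\ba(v)-\ba(\tilde v)|+\ve^{-14}\sup_{B_R}|N(v)-N(\tilde v)|+e^{-\mu R}\Big).
\]
\end{proposition}

\begin{proof}
Call the left hand side $Q$, and suppose that the bracket on the right is $o(Q)$. Choose $x_n$ at which at least half of the supremum is attained, and put $\lambda=[v,\tilde v]_{x_n}$. Since $\lambda$ is bounded and $e^{-\mu R}=o(Q)$, we have $R-|x_n|\to\infty$. Also $\lambda\ge Q/2$, and
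\begin{equation}\label{weight}
[v,\tilde v]_{x_n+x}\le2\lambda\,e^{\mu(|x_n+x|-|x_n|)}.
\end{equation}

Suppose first that $x_n$ is bounded. Then $\lambda\to0$, because both interfaces converge to $S$. Lemma \ref{lin} gives a Jacobi field $\psi$, and $\psi\in\mathcal V(S)$ by \eqref{weight}. Moreover $\int_S\chi\psi=\lim(\ba(v)-\ba(\tilde v))/\lambda=0$. So $\psi=0$, and the lemma gives the contradiction $\lambda=o(\lambda)$.

Suppose next that $|x_n|\to\infty$ and $x_n/|x_n|\to e$. We move $x_n$ to the origin. The exponential in \eqref{weight} converges to $e^{\mu x\cdot e}$. Each of the two limit interfaces is empty or is a Delaunay surface with axis parallel to $e$. So the two limits of the inner phases are periodic in the direction $e$. By \eqref{weight} they are asymptotic to each other in the direction $-e$, and therefore they coincide. Hence $\lambda\to0$. Lemma \ref{lin} now gives a Jacobi field which is $O(e^{\mu x\cdot e})$. It vanishes by (F3), and again $\lambda=o(\lambda)$.
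\end{proof}

\begin{proposition}\label{solve}
Let $v$ converge tamely to $S$, with $N(v)=O(\ve^{14})$ in $C^1(\R^3)$. For large $n$ the following hold.
\begin{itemize}
\item[(i)] For every $g$ bounded in $C^1(\R^3)$ and every $b\in\R^{3k}$ there is a solution of $\mathcal L_v\phi=g$, $\ba'\phi=b$ with
\[
\|\phi\|_{C^2(B_1(x))}\le C\ve^{-23}e^{\mu|x|}\big(\|g\|_{C^1}+|b|\big).
\]
\item[(ii)] Let $\mathcal L_v\phi=0$. If $\phi=O(e^{-\mu|x|})$, or if $\phi=O(e^{\mu|x|})$ and $\ba'\phi=0$, then $\phi=0$.
\end{itemize}
\end{proposition}

\begin{proof}
We claim that for smooth $\varphi=O(e^{-\mu|x|})$ and $c\in\R^{3k}$,
\begin{equation}\label{dual}
\sup_xe^{\mu|x|}[\varphi]_x+|c|\le C\ve^{-14}\sup_xe^{\mu|x|}\big|\mathcal L_v\varphi-\ve\Phi'(v)\,c\cdot\chi\big|.
\end{equation}
Otherwise we normalize the left hand side to be $1$, and the right hand side without $C$ tends to $0$. Lemma \ref{lin} gives an exponentially decaying solution of $\mathcal J_S\psi=\frac34c\cdot\chi$, where $c$ now denotes the limit. Integrating against the fields in $\mathcal V(S)$ shows that $c=0$. Nondegeneracy then gives $\psi=0$.

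Thus the supremum on the left is almost attained at points $x_n$ with $|x_n|\to\infty$. We move $x_n$ to the origin and normalize again. Lemma \ref{lin} gives a Jacobi field which is $O(e^{-\mu x\cdot e})$, on a Delaunay surface with axis parallel to $e$ or on the empty set. It vanishes by (F3), contrary to the normalization. This proves \eqref{dual}.

For $\varphi\in C_c^\infty$ and $c\in\R^{3k}$, consider the functional
\[
\mathcal L_v\varphi-\ve\Phi'(v)\,c\cdot\chi\ \longmapsto\ \int g\varphi-\ve\,c\cdot b.
\]
By \eqref{dual} it is well defined. Its norm with respect to $\sup e^{\mu|x|}|\cdot|$ is at most $C\ve^{-18}(\sup|g|+|b|)$. By the Hahn--Banach and Riesz theorems it is integration against a measure $\phi$, and $\int e^{-\mu|x|}\,d|\phi|$ satisfies the same bound. Taking $c=0$ gives $\mathcal L_v\phi=g$, and taking $\varphi=0$ gives $\ba'\phi=b$. Elliptic estimates at scale $\ve$ finish the proof of (i).

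The first assertion of (ii) is contained in \eqref{dual}. The second follows from the proof of Proposition \ref{stab}, with $[\phi]_x$ in place of $[v,\tilde v]_x$.
\end{proof}

\subsection{The topology and the flux of the ends}

In this subsection $v_n$ are $\Lambda$-regular solutions with noncompact interfaces $\Sigma_n$. All nonempty limits of translates of $\Sigma_n$ are noncompact CMC surfaces. A compact piece $K$ of such a limit has a copy $K_n$ in $\Sigma_n$, which is a small normal graph over $K$. We denote the Euler characteristic by $\mathrm e$.

\begin{lemma}\label{top}
Discs in $\Sigma_n$ with boundaries of bounded length have bounded diameter. Consequently, if $\Sigma_n\to S\ne\emptyset$, then:
\begin{itemize}
\item[(i)] If the $\Sigma_n$ have a fixed finite topological type, then $S$ has finite topology and $\mathrm e(S)\ge\mathrm e(\Sigma_n)$.
\item[(ii)] If each $K_n$ lies, for large $n$, in an annulus contained in $\Sigma_n$, then $S$ is a Delaunay surface.
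\end{itemize}
\end{lemma}

\begin{proof}
Fix $\ell\ge2R_0+6$. Call a disc in $\Sigma_n$ \emph{large} if its boundary has length at most $\ell$ and its radius exceeds $R_0+1$. It is enough to show that there are no large discs for large $n$. The radii of large discs tend to infinity. Otherwise their diameters would be bounded, and their copies in a limit surface would contradict (F2).

Choose a large disc $D_n$ whose area is within $1/n$ of the infimum. Take a limit $S'$ of $\Sigma_n$ based at a point of $D_n$ farthest from $\partial D_n$. The surface $S'$ has a noncontractible loop of length at most $2R_0+5$ through the base point. Indeed, otherwise the intrinsic ball of radius $R_0+1$ would lie in a disc, contrary to (F2). A shortest such loop is simple.

The copy of this loop bounds a disc $D_n'\subset D_n$. The diameter of $D'_n$ tends to infinity, because the loop is not contractible in $S'$. So $D_n'$ is large. It misses the unit collar of $\partial D_n$, whose area is bounded below. This contradicts the choice of $D_n$.

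Now exhaust $S$ by compact connected subsurfaces $K$ such that no component of $S\setminus K$ is a disc. By what we have proved, no component of $\Sigma_n\setminus K_n$ is a disc when $n$ is large. These components therefore have $\mathrm e\le0$. Hence $\mathrm e(K)\ge\mathrm e(\Sigma_n)$ in case (i), and $\mathrm e(K)\ge0$ in case (ii). In the second case $S$ is a plane or an annulus topologically, and (F1) applies.
\end{proof}

Let $E_n$ be an annular end of $\Sigma_n$. We call it \emph{tubular} if $\partial E_n$ has bounded length and, for every choice of $y_n\in E_n$, the limits of $\Sigma_n-y_n$ are Delaunay surfaces. By Lemma \ref{top}, an annular end becomes tubular if it is cut along a neck whose distance from the original boundary tends to infinity. The lemma also shows that necks are noncontractible, so that they separate $E_n$ from its boundary.

As in \cite{KKS}, the end is kept straight by a conservation law. The tensor
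\[
\mathbb T=\frac34\Big[\Big(\frac\ve2|\nabla v|^2+\frac{(1-v^2)^2}{2\ve}\Big)I-\ve\nabla v\otimes\nabla v\Big]-2\Phi(v)I
\]
is symmetric and divergence free. By \eqref{decay} it decays like $\ve^{-1}e^{-\dist(x,\Omega(v))/\ve}$. If $\Sigma_n\to S=\partial\Omega$, then \eqref{layer} gives
\begin{equation}\label{Tlim}
\mathbb T\,dx\rightharpoonup(I-\nu\otimes\nu)\,d\mathcal H^2|_S-2\,\mathbf 1_\Omega\,I\,dx.
\end{equation}

\begin{lemma}\label{flux}
If $E_n$ is tubular, there are lines $\ell_n$ such that, for all $y_n\in E_n$, the axis of any limit of $\Sigma_n-y_n$ is the limit of $\ell_n-y_n$. In particular $E_n$ stays at bounded distance from a half-line.
\end{lemma}

\begin{proof}
Let $\sigma$ be the intrinsic distance from $\partial E_n$, taken positive on $E_n$ and negative on the rest of $\Sigma_n$. Since the necks separate and have bounded length,
\[
d_{\Sigma_n}(y,y')\le|\sigma(y)-\sigma(y')|+C\qquad\text{for }y\in E_n,\ y'\in\Sigma_n.
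\]
By \eqref{regular}, $\sigma$ is $\Lambda$-Lipschitz for the Euclidean distance. We extend it to $\R^3$ with the same constant and mollify it at unit scale. Put $\zeta_s=\zeta(\sigma-s)$ for $s\ge0$, where $\zeta$ is a smooth step function.

Let $y_s\in E_n$ be a point at intrinsic distance $s$ from $\partial E_n$. The inequality above and the bound $d\le2$ show that
\[
|x-y_s|\le C\big(1+\dist(x,\Omega(v))\big)\qquad\text{on the support of }\nabla\zeta_s.
\]
So for every Killing field $X$ the \emph{flux}
\[
W(X)=\int\mathbb T(X,\nabla\zeta_s)
\]
converges absolutely. By the divergence theorem it does not depend on $s$.

Now move $y_s$ to the origin, with $s=s_n$ arbitrary. By \eqref{Tlim}, $W$ converges to
\[
\int_DX\cdot\nabla^D\zeta_\infty-2\int_\Omega X\cdot\nabla\zeta_\infty=2\pi r(1-r)\,X(p)\cdot e.
\]
Here $D=\partial\Omega$ is the limiting Delaunay surface, $p+\R e$ is its oriented axis, and $r\in[1/\Lambda,1/2]$ is its neck radius. The equality follows by concentrating the cutoff at a neck, since the left hand side does not depend on the cutoff.

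A linear functional on Killing fields consists of a force and a torque. If the force is not zero, the functional has a central axis, which depends continuously on it. This is the line of points about which the torque is parallel to the force. We take for $\ell_n$ the central axis of $W$.
\end{proof}

\begin{proposition}\label{tame}
If the $v_n$ have type $(g,k)$ and $\Sigma_n\to S\in\mathcal M$, where $S$ has the same type, then the convergence is tame.
\end{proposition}

\begin{proof}
Take a compact $K\subset S$ whose complement consists of $k$ annular ends. By Lemma \ref{top}, the components of $\Sigma_n\setminus K_n$ have nonpositive Euler characteristics. These add up to zero, so all the components are annuli. Since $\Sigma_n$ has $k$ ends and $K_n$ has $k$ boundary curves, they are $k$ annular ends.

We cut them along necks which tend to infinity so slowly that, up to and around these necks, $\Sigma_n$ is still close to $S$. Lemma \ref{flux} applies to the remaining parts. The lines $\ell_n$ become parallel to the corresponding ends of $S$, and tameness follows.
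\end{proof}

\subsection{The symmetries of a long tube}

\begin{lemma}\label{sym}
Let $v$ converge tamely in $B_R$ to a Delaunay surface $D$ about the $x_3$-axis, with $N(v)=o(\ve^{14})$ in $C^1(B_R)$. Put
\[
\vartheta=\ve^{-14}\sup_{B_R}|N(v)|+e^{-\mu R/2}.
\]
After composing $v$ with a rigid motion which tends to the identity, there is $\tau\in[1,C]$ such that
\begin{equation}\label{symest}
[v,v\circ\mathcal R]_x\le C\vartheta\,e^{\mu|x|}\qquad\text{for }|x|\le R/4,
\end{equation}
whenever $\mathcal R$ is a rotation about the axis or the translation by $\tau e_3$.
\end{lemma}

\begin{proof}
Let $\beta(|x'|)$ be a cutoff equal to $1$ for $|x'|\le2$, and let $\eta$ be an even bump function. We take for $\chi$ the six products of $\beta$ with one of $\eta(x_3),\eta'(x_3)$ and one of $1,x_1,x_2$. When $\eta$ is narrow, the integrals $\int_D\chi\psi$ approximate an invertible linear image of the Cauchy data of the modes $0,\pm1$ of $\psi$ at $x_3=0$. So this choice of $\chi$ is allowed, for $D$ and for all its translates along the axis.

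Consider the four components of $\ba$ which contain $x_1$ or $x_2$. They vanish for $D$, and by (F3) their derivative along the rigid motions that move the axis is invertible. By degree theory a small rigid motion makes them vanish for $v$. Then $\ba(v\circ\mathcal R)=\ba(v)$ for all rotations $\mathcal R$ about the axis. Proposition \ref{stab} gives \eqref{symest} for these rotations.

Let $\mathcal R_z$ be the reflection in the plane $x_3=z$, with $z$ bounded, and put
\[
b(z)=\int\beta\,\eta'(x_3-z)\,\Phi(v).
\]
We compare the six integrals, centred at $ze_3$, for $v$ and for $v\circ\mathcal R_z$. Those containing $\eta$ agree. Those containing $\eta'x_1$ or $\eta'x_2$ are $O(\vartheta)$, by \eqref{symest} for the rotation by $\pi$. The last one differs by $2b(z)$. Hence, if the planes $x_3=z$ converge to a plane of symmetry of $D$, Proposition \ref{stab} gives
\begin{equation}\label{refl}
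[v,v\circ\mathcal R_z]_x\le C\big(|b(z)|+\vartheta\big)e^{\mu|x|}.
\end{equation}

Let $x_3=z_0$ be a plane of symmetry of $D$. We look for $z$ with $|b(z)|\le C\vartheta$.

Suppose that $D$ is not a cylinder. The limit of $b$ vanishes at $z_0$. Up to sign, its derivative there is the $\beta\eta'$-integral of the Jacobi field $\nu_3$. This is not zero, because the other five integrals of $\nu_3$ vanish. So $b$ has a zero which tends to $z_0$.

Suppose that $D$ is a cylinder. We claim that a suitable $z$ exists in $[z_0-\pi/2,z_0+\pi/2]$. Otherwise $b$ has constant sign on this interval, and $\lambda=|b(z_0)|$ satisfies $\lambda\to0$ and $\vartheta=o(\lambda)$. By \eqref{refl}, Lemma \ref{lin} applies to $v$ and $v\circ\mathcal R_{z_0}$. It gives a field in $\mathcal V(D)$ which is odd in $x_3-z_0$, so its mode $0$ is a multiple of $\sin2(x_3-z_0)$. Therefore
\[
\frac{b(z_0+t)+b(z_0-t)}{b(z_0)}\to2\cos2t.
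\]
At $t=\pi/2$ this contradicts the constant sign of $b$.

We do this for two planes of symmetry at distance at least $10$ from each other. The composition of the two reflections is the required translation.
\end{proof}

\subsection{Construction of solutions}

Let $S_n\to S$ in $\mathcal M$, with $S$ nondegenerate and $S_n$ of the same type. We start from an asymptotic expansion of the usual kind (compare \cite{ABC,PR}).

\begin{lemma}\label{formal}
Given large $M$ and $C_0$, put $L_0=C_0|\log\ve|$. There is a layered sequence $v^0$, whose interfaces are normal graphs over $S_n$ tending to zero in $C^2$, such that
\[
\|N(v^0)\|_{C^2(B_{L_0})}+|\ba(v^0)-\ba(S_n)|\le\ve^M.
\]
\end{lemma}

\begin{proof}
In this proof $d$ is the signed distance to $S_n$, $y$ is the projection to $S_n$, and $s=d/\ve$. We work in the region $|y|\le2L_0$, $|s|\le2M|\log\ve|$. We write $\mathcal O(\ve^j)$ for functions whose derivatives of each order in $(y,s)$ are $O(\ve^{j-\alpha})$ there, for every $\alpha>0$. Let $\langle\cdot\rangle$ be the average in $s$ with weight $\sech^4s$.

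We use two linear problems. First, if $F=\mathcal O(\ve^j)$ and $\langle F\rangle=0$, then $\eta_{ss}-4\tanh s\,\eta_s=F$ has a solution $\eta=\mathcal O(\ve^j)$. It is given by $\eta_s=\cosh^4s\int^s F\sech^4$, with the integral taken from the endpoint of the interval.

Second, if $F(y)$ and $b$ are $\mathcal O(\ve^j)$, then the problem $\mathcal J_{S_n}\psi=F$, $\int_{S_n}\chi\psi=b$ has a solution $\psi=\mathcal O(\ve^j)$ on a ball whose radius is smaller by one. To see this, cut off $F$ and repeat the proof of Proposition \ref{solve} on $S_n$, with elliptic estimates in place of Lemma \ref{lin}. The solution is unique in each space of growth $e^{\mu|x|}$. So the bound holds for every small $\mu$, as required.

Let $Q(s)$ be the odd solution of polynomial growth of $Q''-4\tanh s\,Q'=s$. Differentiating and averaging gives $\langle-4Q'\sech^2s\rangle=1$, up to an error $O(\ve^{4M})$. We have $\Delta d=-2-|A|^2d+O(d^2)$. So $\omega=d+\ve^3|A|^2Q$ satisfies $\mathcal N(\omega)=\mathcal O(\ve^2)$. Since $\Phi(\tanh s)-\mathbf 1_{s>0}$ is odd, we also have $\ba(v)-\ba(S_n)=\mathcal O(\ve^2)$.

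Suppose that both errors are $\mathcal O(\ve^j)$, with $j\ge2$, for some
\[
\omega=d+\ve^3|A|^2Q+\Psi(y)+\mathcal O(\ve^4),\qquad\Psi=\mathcal O(\ve^2).
\]
Add to $\omega$ the function $\psi(y)+\ve^2\eta(y,s)$, with $\psi,\eta=\mathcal O(\ve^j)$. Then $|\nabla\omega|^2-1=2\ve^2|A|^2Q'+\mathcal O(\ve^3)$ changes by $2\ve\eta_s+\mathcal O(\ve^{j+2})$. Also $\tanh(\omega/\ve)$ changes by $\ve^{-1}\psi\sech^2s+\mathcal O(\ve^j)$. Hence $\mathcal N(\omega)$ changes by
\[
\eta_{ss}-4\tanh s\,\eta_s+\Delta_{S_n}\psi-4|A|^2Q'\sech^2s\;\psi+\mathcal O(\ve^{j+1}),
\]
and $\ba$ changes by $\int_{S_n}\chi\psi+\mathcal O(\ve^{j+1})$. The average of the displayed expression is $\mathcal J_{S_n}\psi+\mathcal O(\ve^{j+1})$. We choose $\psi$ to cancel $\langle\mathcal N(\omega)\rangle$ and the error in $\ba$, and then $\eta$ to cancel the rest. Both errors become $\mathcal O(\ve^{j+1})$.

We stop at $j=M+3$. Finally we cut off $\omega-d$ beyond $|y|=L_0+1$, and interpolate between $\tanh(\omega/\ve)$ and $\pm1$ near $|s|=2M|\log\ve|$.
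\end{proof}

\begin{proposition}\label{exist}
For large $n$ there is a $\Lambda_0$-regular solution $v_n$, of the same type as $S$, with $\ba(v_n)=\ba(S_n)$. The sequence $v_n$ converges tamely to $S$. The constant $\Lambda_0$ depends only on $S$, and can be chosen locally constant in $S$.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_k$ be the directions of the ends of $S$. Fix $c\in(0,1/10)$ such that the angles between them exceed $10c$. Put $L(\theta)=\frac4{c\mu}\log\frac1\theta$. Let $M$ be a large absolute constant, let $\theta_0=\ve^M$, and take $v^0$ from Lemma \ref{formal} with $L_0=L(\theta_0)$.

We call $v$ \emph{admissible} if the following hold.
\begin{itemize}
\item In $B_{L_0/3}$ it is within $\ve^{20}$ of $v^0$ in $C^2$. Outside this ball its interface consists of $k$ tubes, which continue the ends of $S_n$.
\item On each ball of radius $|\log\ve|^{1/2}$ it is within $\ve^{20}$, in $C^2$, of a translate of $v^0$. For a ball centred on the $i$-th tube, the piece of $v^0$ comes from the $i$-th end, outside $B_{L_0/5}$.
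\end{itemize}
Only translations occur here. So the $i$-th tube is everywhere locally close to a Delaunay surface with axis almost parallel to $e_i$, and the tubes lie in disjoint thin cones. Hence every admissible sequence is layered, has the type of $S$, and converges tamely to $S$. Its regularity constant $\Lambda_0$ depends only on that of $S$ and on $c$. In particular, the constants in the preceding results are uniform over admissible functions.

Suppose that $v$ is admissible and that, for some $\theta\le\theta_0$ and $L=L(\theta)$,
\begin{equation}\label{ind}
\|N(v)\|_{C^2(B_L)}+|\ba(v)-\ba(S_n)|\le\theta.
\end{equation}
We will construct $v''$ which satisfies \eqref{ind} with $\theta^{3/2}$ in place of $\theta$. Fixed powers of $1/\ve$ and of $\log(1/\theta)$ are absorbed into small powers of $1/\theta$. This is what determines $M$.

\emph{Step 1: periodic continuation.} Take $x_0$ on the $i$-th tube with $|x_0|=L/2$. Lemma \ref{sym} applies around $x_0$ with $R=cL/2$ and $\vartheta\le2\ve^{-14}\theta$. It gives a vector $\tau$, almost parallel to $e_i$ and with $1\le|\tau|\le C$, under which $v$ is almost invariant. Put $r=\frac1{200\mu}\log\frac1\theta$, so that $e^{8\mu r}=\theta^{-0.04}$. By \eqref{symest} and elliptic estimates,
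\[
\|v(\cdot+j\tau)-v\|_{C^3(B_{3r}(x_0))}\le\theta^{0.95}\qquad\text{for integers $j$ with }|j\tau|\le4r.
\]
By \eqref{stable} and \eqref{ind}, $v+1$ is also at most $\theta^{0.95}$ in $C^3$ at the points of $B_{L-r}$ whose distance from $\Sigma(v)$ is at least $r/4$.

Choose a cutoff $\zeta$ supported within distance $r$ of the line $x_0+\R\tau$, and within distance $|\tau|$ of the plane through $x_0$ normal to it. We require $\sum_j\zeta(\cdot+j\tau)=1$ within distance $r-1$ of the line. The function
\[
P_i(x)=\sum_{j\in\mathbb Z}\big(\zeta\,(v+1)\big)(x+j\tau)
\]
is $\tau$-periodic, and $P_i-1$ is within $C\theta^{0.95}$ of $v$ in $C^3(B_{3r}(x_0))$. By periodicity, $N(P_i-1)$ is $O(\theta^{0.94})$ in $C^1(\R^3)$.

We restrict each $P_i$ to the outward half of its supporting cylinder. These half-cylinders are disjoint. Define $v'=v$ in $B_{L/2}$ and $v'=\sum_iP_i-1$ outside $B_{L/2+1}$. In the shell between, where the two functions differ by $O(\theta^{0.95})$ in $C^3$, we interpolate. Then
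\[
\|N(v')\|_{C^1(\R^3)}\le\theta^{0.9},\qquad\ba(v')=\ba(v).
\]
On each ball of radius $|\log\ve|^{1/2}$, the function $v'$ is within $\theta^{0.9}$ in $C^2$ of one of the following: $v$ itself, a translate of a piece of $v$ near the corresponding point $x_0$, or the constant $-1$.

\emph{Step 2: Newton's step.} We apply Proposition \ref{solve} to $v'$ with the exponent $\mu_1=c\mu/160$, for which $e^{2\mu_1L}=\theta^{-0.05}$. It gives $\phi$ with
\[
\mathcal L_{v'}\phi=-N(v'),\qquad\ba'\phi=\ba(S_n)-\ba(v'),\qquad\|\phi\|_{C^2(B_{2L})}\le\theta^{0.81}.
\]
Let $v''=v'+\tilde\zeta\phi$, where $\tilde\zeta$ equals $1$ on $B_{3L/2}$ and is supported in $B_{2L}$. On $B_{3L/2}$ the new errors are quadratic in $\phi$, so they are $O(\ve^{-2}\theta^{1.6})$. Since $L(\theta^{3/2})=3L/2$, this proves \eqref{ind} for $v''$ and $\theta^{3/2}$.

We iterate, with $\theta_j=\theta_0^{(3/2)^j}$. The $j$-th step changes the local models by at most $\theta_j^{0.8}$ in $C^2$, and $\sum\theta_j^{0.8}\le\ve^{20}$. So all the functions constructed are admissible. On a fixed ball, eventually only Step 2 has any effect. Hence the iterates converge in $C^2_{loc}$ to an admissible solution with $\ba(v)=\ba(S_n)$.
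\end{proof}

\subsection{Conclusion of the proof}

Take $\Lambda_0$ from Proposition \ref{exist}, valid on a neighbourhood of $S_0$, and fix $\chi$ for $S_0$. Let $\mathcal X_\ve(\kappa)$ be the set of $\Lambda$-regular solutions of type $(g,k)$ whose interface is $\kappa$-close to $S_0$. By Proposition \ref{tame}, every sequence from these sets with $\ve,\kappa\to0$ converges tamely to $S_0$. So there is $\kappa_1>0$ such that, for small $\ve$, Propositions \ref{stab} and \ref{solve} hold uniformly on $\mathcal X_\ve(\kappa_1)$. In particular $\ba$ is a homeomorphism from $\mathcal X_\ve(\kappa_1)$ onto its image.

By Proposition \ref{exist} there is a small coordinate ball $U$ around $S_0$ with the following property. For small $\ve$ and every $S\in U$, some $\Lambda_0$-regular element of $\mathcal X_\ve(\kappa_1)$ satisfies $\ba(v)=\ba(S)$. This element is $v_{\ve,S}$.

Assertion (i) follows from Proposition \ref{exist} applied at $S$, together with the injectivity of $\ba$. The convergence is in fact tame. For (ii), choose $\kappa<\kappa_1$ so small that $\ba(\mathcal X_\ve(\kappa))\subset\ba(U)$ for small $\ve$. Finally, Proposition \ref{solve} shows that $\ba'$ maps the solutions of $\mathcal L_v\phi=0$ with growth $O(e^{\mu|x|})$ isomorphically onto $\R^{3k}$. It also excludes solutions which are $O(e^{-\mu|x|})$. This proves (iii). \qed

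\section{Proof of Theorems \ref{structure} and \ref{three}}\label{sec4}

\subsection{The asymptotic behaviour of the ends}

To prove Theorem \ref{structure}, it suffices to prove its conclusions for large $n$ along any sequence of $\Lambda$-regular solutions of finite topology with $\ve_n\to0$.

If $\Sigma(v)$ is compact, then $\Omega(v)$ is bounded, because $d\le2$. So $v+1$ is positive and decays at infinity. Since $f'(-1)<0$, the solution is radial by \cite{GNN}.

If $\Sigma(v)$ is an annulus, Lemma \ref{top} and Proposition \ref{tame} show that, after a rigid motion, $v$ converges tamely to a Delaunay surface. Lemma \ref{sym}, with $R=\infty$ and $\vartheta=0$, shows that $v$ is a Delaunay solution with a bounded period. This applies in particular to the solutions $v_{\ve,D}$ which Theorem \ref{moduli} associates with Delaunay surfaces $D$.

Now consider an arbitrary end, and cut it to obtain a tubular end $E_n$. We choose coordinates in which the line of Lemma \ref{flux} is the $x_3$-axis, and $E_n$ starts near the origin and runs upwards. Put $c=1/(4\Lambda)$. By \eqref{regular}, for large $z$ the ball $B_{cz}(ze_3)$ meets $\Sigma(v)$ only in $E_n$. So for any choice of $z_n\ge n$, the functions $v(\cdot+z_ne_3)$ subconverge tamely in $B_{cz_n}$ to a $\Lambda$-regular Delaunay surface about this axis.

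These surfaces form a compact family, which we cover by finitely many neighbourhoods $U$ from Theorem \ref{moduli}. For every integer $z\ge n$ we obtain a Delaunay solution $w^z$ which has the same six integrals $\ba$ as $v$, centred at $ze_3$, and the same limits there. Proposition \ref{stab} gives
\[
[v,w^z]_x\le Ce^{-\mu cz}e^{\mu|x-ze_3|}\qquad\text{for }|x-ze_3|\le cz.
\]
Hence the integrals of $w^z$ and $w^{z+1}$, centred at $ze_3$, differ by at most $Ce^{-\mu cz}$. We apply Proposition \ref{stab} again, now with $R=\infty$ and the exponent $\mu'=c\mu/4$. It gives
\[
[w^z,w^{z+1}]_x\le Ce^{-\mu cz}e^{\mu'|x-ze_3|}\qquad\text{for all }x.
\]
These bounds are summable in $z$. Therefore $w^z$ converges locally uniformly to a solution $w$, and
\[
|v-w|\le C\ve^{-4}e^{-\mu cz/2}\qquad\text{in }B_{cz/2}(ze_3).
\]
The $w^z$ are uniformly regular and have bounded periods, so $w$ is a Delaunay solution. Two ends cannot point in the same direction, since they would violate \eqref{regular}. This proves (ii).

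Letting $s\to\infty$ in the definition of $W$, we see that the $i$-th end has the same flux as $w_i$. The solution $w_i$ is symmetric in every plane through its axis. So its flux has the form $m_iX(p_i)\cdot e_i$, and $m_i>0$ by the proof of Lemma \ref{flux}. Let $\zeta_s^i$ be the cutoff of the $i$-th end. The divergence theorem for $(1-\sum_i\zeta^i_s)\,\mathbb TX$ shows that the fluxes add up to zero. This is (iii). It excludes $k=1$, which completes (i).

Let $k=2$. By (iii), $w_1$ and $w_2$ have the same axis, which we take to be the $x_3$-axis. Then $v\to-1$ uniformly as $|x'|\to\infty$. We use moving planes, as in \cite{GMX,FMR}. Fix a unit vector $e\perp e_3$, and let $v_t$ be the reflection of $v$ in the plane $x\cdot e=t$. By \eqref{stable}, the inequality $v\le v_t$ holds in $\{x\cdot e>t\}$ as soon as it holds at those points of this half-space where $v\ge-0.9$. In particular it holds for large $t$.

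Let $t_*\ge0$ be the least number such that it holds for all $t\ge t_*$, and suppose that $t_*>0$. Then there are $t_j\to t_*$ and points $x_j$, at bounded distance from the axis, where the inequality for $t_j$ fails. Translating along the axis, we obtain a limit $V$ which is a translate of $v$, $w_1$ or $w_2$. It satisfies $V\le V_{t_*}$ in the half-space, with contact at an interior point or first order contact on the plane. By the strong maximum principle and Hopf's lemma, $V$ is symmetric in the plane $x\cdot e=t_*$. This is impossible, because its ends are asymptotically symmetric about the $x_3$-axis.

So $t_*=0$ for every $e$, and $v$ is rotationally symmetric. Its interface is a connected surface of revolution with two ends, hence an annulus. That case was treated above, and (iv) follows. \qed

\subsection{Solutions with three ends}

We normalize each triunduloid so that its axes meet at the origin, its first end points along the positive $x_1$-axis, and its second end points into $\{x_3=0,\ x_2>0\}$. By (F1), (F4) and (F5), this realizes $\mathcal T$ as a slice for the group $\mathcal G$ of proper rigid motions. The manifold of labelled embedded triunduloids is then $\mathcal G\times\mathcal T$. Near the slice, the labels are determined by the position of the surface. By (F5) we may enlarge $K$ so that it contains all $\Lambda$-regular triunduloids.

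\emph{Compactness.} Let $v_n$ be $\Lambda$-regular of type $(0,3)$. Some limit $S$ of translates of $\Sigma(v_n)$ is nonempty and is not a Delaunay surface. Otherwise $\Sigma(v_n)$ would be a union of overlapping tubes, and its Euler characteristic would be zero. The surface $S$ has genus zero, and $\mathrm e(S)\ge-1$ by Lemma \ref{top}. So by (F1) it is a $\Lambda$-regular triunduloid. By Proposition \ref{tame}, after rigid motions, $v_n$ converges tamely to an element of $K$.

\emph{A global chart.} We choose finitely many test functions such that the corresponding integrals $\mathbf A$ embed a neighbourhood of $K$ in $\mathcal G\times\mathcal T$ into a Euclidean space. We choose this set of functions invariant under the reflection $\mathcal R_0$ in $\{x_3=0\}$. Let $\Pi(v)$ be the surface $S$ for which $\mathbf A(S)$ is nearest to $\mathbf A(v)$.

When $\mathbf A(v)$ is close to $\mathbf A(S)$, the equation $\Pi(v)=S$ says that $\mathbf A(v)-\mathbf A(S)$ is normal to the embedded manifold. It therefore has the form $\ba(v)=\ba(S)$, for nine test functions which depend continuously on $S$. We apply Propositions \ref{stab}, \ref{tame} and \ref{exist}, with $\Lambda$ increased if necessary to exceed $\Lambda_0$ near $K$. They give a relatively compact neighbourhood $\mathcal U$ of $K$ in $\mathcal T$ with the following property. For small $\ve$ and each $t\in\mathcal U$, there is exactly one $\Lambda$-regular solution $v_{\ve,t}$ of type $(0,3)$ whose interface is close to $t$ and which satisfies $\Pi(v_{\ve,t})=t$.

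The interface of $v_{\ve,t}$ converges to $t$ as $\ve\to0$. By Proposition \ref{stab}, the solution depends continuously on $t$. Since $\Pi(v\circ\mathcal R_0)=\mathcal R_0\Pi(v)$ and $\mathcal R_0t=t$, uniqueness shows that $v_{\ve,t}$ is even in $x_3$. In particular we need only consider proper rigid motions.

\emph{Congruence.} Let $v_n$ converge tamely to $t\in\overline{\mathcal U}$. For $\mathcal R\in\mathcal G$ near the identity, the maps $\mathcal R\mapsto\mathbf A(v_n\circ\mathcal R^{-1})$ converge in $C^1$ to $\mathcal R\mapsto\mathbf A(\mathcal Rt)$, because the derivatives fall on the test functions. So the $\mathcal G$-component of $\Pi(v_n\circ\mathcal R^{-1})$ converges in $C^1$ to the identity map. Hence exactly one $\mathcal R$ in a fixed neighbourhood of the identity satisfies $\Pi(v_n\circ\mathcal R^{-1})\in\mathcal T$, and this $\mathcal R$ tends to the identity. Together with compactness, this shows that for small $\ve$ every solution in the statement is congruent to some $v_{\ve,t}$.

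Finally, suppose that $v_{\ve_n,t_n}\circ\mathcal R_n^{-1}=v_{\ve_n,t_n'}$, with labels preserved. By tameness, the limits based at points tending to infinity are Delaunay surfaces or empty, so the $\mathcal R_n$ are bounded. Their limit maps one normalized triunduloid to another, and is therefore the identity. By the uniqueness just proved, $\mathcal R_n$ is the identity for large $n$. Hence $t_n=t_n'$. \qed

\end{document}
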